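# From Correlated Tests to Sharp Cutoffs: Covariance-Free Fisher and Moment Inequality Tests

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fisher's combination method and the sum-of-squared-violations test of moment inequalities pool evidence across many statistics. Their critical values depend on a correlation matrix that is often unavailable. We determine the exact worst case over all Gaussian correlation matrices. At every level up to 20%, the geometric mean of one-sided $p$-values, or of two-sided $p$-values, is valid without correction, although arbitrary dependence requires a factor $e$ when tests are numerous. At every level up to 10%, the sharp critical value for the average squared violation is the square of the one-sided normal quantile. That test is also exactly maximin against sufficiently separated alternatives. The results hold for any number of statistics and any weights, and the one-sided results fail at moderately larger levels. Under bounded third moments, the same cutoffs are asymptotically valid for non-Gaussian data, with no restriction on the number of hypotheses.

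**Keywords:** Fisher's method; combining $p$-values; moment inequalities; least favorable correlation; Ehrhard's inequality.

## 1. Introduction

Fisher's (1932) method is a standard way to turn several tests into one. It rejects when the product of the $p$-values is small, and its chi-square calibration relies on independence. In partially identified models, a similar role is played by the modified method of moments (MMM) statistic, which adds the squared violations of a set of moment inequalities (Chernozhukov, Hong, and Tamer, 2007; Andrews and Soares, 2010). Its calibration relies on an estimate of the joint distribution of the moments.

Neither requirement is easy to meet. Estimates taken from studies with overlapping samples come with standard errors but without covariances. Cocci and Plagborg-Møller (2025) emphasize the same difficulty for moments assembled from several data sources. In such settings, a central limit theorem makes joint normality credible while leaving the correlations unknown.

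Researchers then have two options. They can supply a correlation matrix and use a moment-matching approximation (Brown, 1975; Kost and McDermott, 2002), which carries no size guarantee. Or they can protect against every form of dependence by multiplying the geometric mean of the $p$-values by $e$ (Vovk and Wang, 2020, who credit this factor to Mattner). The second option discards joint normality.

This paper asks how large a correction joint normality actually requires. The question has been answered for the two-sided sum of squares (Székely and Bakirov, 2003) and, recently, for the one-sided maximum (Mulgund, 2026; Jin, Li, Tan, and Wang, 2026). We are not aware of an answer for Fisher's statistic or for the MMM statistic. We give one at all conventional levels, through four contributions.

First, we show that perfect positive correlation is least favorable for the MMM statistic at levels up to 10%. At the 5% level, the sharp critical value is 2.71 per inequality. Dropping the positive parts and applying Székely and Bakirov's theorem would give 3.84. The classical bounds of Kodde and Palm (1986) concern a different statistic, which cannot be computed without the covariance matrix. We also show that our test attains the largest possible worst-case power against sufficiently separated alternatives.

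Second, we show that the factor $e$ can be replaced by 1 at levels up to 20%, and that no smaller factor is valid. The same holds for the factor 2 attached to the arithmetic mean of $p$-values (Rüschendorf, 1982). The two-sided case reduces quickly to Székely and Bakirov's theorem. The one-sided case needs a new tail bound, which we derive from Ehrhard's (1983) inequality. Bounding the distribution of a convex function by a tangent line on the normal quantile scale goes back to Kwapień (1994); see also Paouris and Valettas (2018) and, for another statistical use of Ehrhard's inequality, Fogarty (2026). We combine that device with one moment that does not depend on the correlations.

Third, we show that some restriction on the level is necessary. The one-sided results fail above roughly 16% for the MMM statistic and 27% for Fisher's statistic. We do not determine the exact levels at which they first fail. We also give smaller cutoffs for researchers who can bound the correlations from above.

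Fourth, we establish asymptotic validity for self-normalized sample means, uniformly in the number of moments. Results for maximum-type tests restrict the logarithm of that number relative to the sample size (Chernozhukov, Chetverikov, and Kato, 2019). Ours imposes no such restriction and extends to a continuum of moments.

Section 2 describes the model. Sections 3 and 4 treat the two statistics, and Section 5 varies the restrictions on the level and the correlations. Sections 6 and 7 cover non-Gaussian data. Section 8 gives numerical illustrations, and Section 9 concludes. All proofs are in the appendix.

## 2. Setting

### 2.1. The baseline model

The researcher observes standardized statistics $Z=(Z_1,\dots,Z_m)$ and chooses nonrandom weights $w_j>0$ that sum to one.

**Assumption 2.1 (Joint Normality).** $Z\sim N(\mu,R)$, where $R$ is an unknown and possibly singular correlation matrix.

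The one-sided null hypothesis is $\mu\le0$, coordinate by coordinate. The two-sided null hypothesis is $\mu=0$. We call a cutoff *sharp* at level $\alpha$ if the supremum of its rejection probability, over the null hypothesis and all $R$, equals $\alpha$.

Throughout, $G$ is a standard normal variable with density $\phi$ and distribution function $\Phi$. Write $\bar\Phi=1-\Phi$, $z_\alpha=\Phi^{-1}(1-\alpha)$, $s_+=\max\{s,0\}$, and $\|x\|_r=(\sum_jw_j|x_j|^r)^{1/r}$. The statistics of interest are

$$
S^{\rm MMM}=\sum_jw_j(Z_j)_+^2,\qquad
P^{\rm one}=\prod_j\bar\Phi(Z_j)^{w_j},\qquad
P^{\rm two}=\prod_j\{2\bar\Phi(|Z_j|)\}^{w_j}.
$$

With equal weights, Fisher's statistic is $-2m\log P^{\rm one}$ or $-2m\log P^{\rm two}$. We study the one-sided statistics through a common family.

**Definition 2.1 (Shifted Power Mean).** For $r\ge1$ and $b\in\mathbb R$, let

$$
M_{r,b}(Z)=b+\|(Z-b)_+\|_r,\qquad
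\tau(r,b)=\frac{\mathbb E[G\,(G-b)_+^{r-1}]}{\mathbb E[(G-b)_+^{r-1}]},
$$

where $(s-b)_+^0$ means $\mathbf 1\{s>b\}$.

The constant $\tau(r,b)$ is the mean of a normal density reweighted by a nondecreasing function that vanishes below $b$. Hence $\tau(r,b)>\max\{b,0\}$.

**Example 2.1 (Perfect Correlation).** Suppose $Z_1=\dots=Z_m=G$. Then $M_{r,b}=\max\{G,b\}$, and both $P^{\rm one}$ and $P^{\rm two}$ are uniform on $(0,1)$. Any covariance-free cutoff must therefore be at least as strict as the cutoff for a single test.

## 3. Allowing for unknown correlation in moment inequality tests

In this section, we show that Example 2.1 is the worst case for every shifted power mean beyond the threshold $\tau(r,b)$. We then specialize to the MMM statistic and study power.

**Proposition 3.1.** *Suppose Assumption 2.1 holds. For every $m$, every weight vector, and every $z\ge\tau(r,b)$,*

$$
\sup_{\mu\le0,\;R}\ \mathbb P\{M_{r,b}(Z)\ge z\}=\bar\Phi(z).
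$$

*In particular, the rule that rejects when $S^{\rm MMM}\ge z_\alpha^2$ is sharp for every $\alpha\le0.10$.*

Appendix A.2 contains the proof. Moving away from perfect correlation leaves $\mathbb E(M_{r,b}-b)^r$ unchanged when $\mu=0$. It can raise the center of the statistic only by reducing its spread. Convexity limits this exchange, so that the loss of spread dominates beyond $\tau(r,b)$.

**Remark 3.1.** The constant $\tau(r,0)$ is the mean of a chi distribution with $r$ degrees of freedom, so $\tau(r,0)<\sqrt r$. The cutoff $z_\alpha$ is therefore sharp for $\|Z_+\|_r$ whenever $z_\alpha\ge\sqrt r$.

**Proposition 3.2.** *Suppose Assumption 2.1 holds, $z_\alpha\ge\tau(r,0)$, and $\Delta\ge z_\alpha+\tau(r,0)$. Then*

$$
\inf_{\|\mu_+\|_r\ge\Delta,\;R}\ \mathbb P\{\|Z_+\|_r\ge z_\alpha\}=\Phi(\Delta-z_\alpha).
$$

*No level-$\alpha$ test of $\mu\le0$ has larger worst-case power over this set, even if it is allowed to depend on $R$.*

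See Appendix A.3. For the MMM statistic, the condition on $\Delta$ covers every separation at which a power of 90% can be guaranteed. Knowledge of $R$ can still improve power at particular correlation matrices.

## 4. Allowing for unknown correlation in Fisher's method

Fisher's statistic is not a shifted power mean, but it is bounded by one for every realization of the data.

**Lemma 4.1.** *For every $Z\in\mathbb R^m$,*

$$
P^{\rm one}\ge\bar\Phi\big(M_{3,-2}(Z)\big),\qquad P^{\rm two}\ge2\bar\Phi(\|Z\|_2).
$$

The proof, in Appendix A.4, uses Jensen's inequality and a bound on the normal hazard rate. The lemma leads to our main result.

**Proposition 4.1.** *Suppose Assumption 2.1 holds. For every $m$, every weight vector, and every $\alpha\le0.20$,*

$$
\sup_{\mu\le0,\;R}\mathbb P\{P^{\rm one}\le\alpha\}=\alpha,
\qquad
\sup_{\mu=0,\;R}\mathbb P\{P^{\rm two}\le\alpha\}=\alpha .
$$

*With equal weights, the sharp critical value for Fisher's statistic is $2m\log(1/\alpha)$.*

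Appendix A.5 gives the proof. A researcher who accepts joint normality can thus compare the geometric mean of the $p$-values directly with any conventional level.

**Remark 4.1.** Every weighted power mean of positive order is at least the corresponding geometric mean. Proposition 4.1 therefore holds for all such means of the $p$-values, including the arithmetic mean.

**Remark 4.2.** The proposition requires the $p$-values to be all one-sided or all two-sided. It does not cover mixtures of the two.

## 5. Varying the restrictions on the level and the correlations

### 5.1. Larger significance levels

At larger levels, a small departure from perfect correlation increases the rejection probability.

**Proposition 5.1.** *In each case below, there are an $m$ and an equicorrelation matrix for which the test with equal weights rejects with probability greater than $\alpha$ at $\mu=0$.*

1. *The test rejects when $\|Z_+\|_r\ge z_\alpha$, and $0<z_\alpha<\sqrt{r-1}$.*
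2. *The test rejects when $P^{\rm one}\le\alpha$, and $\bar\Phi(z^*)<\alpha<1$, where $z^*\approx0.612$ is the unique solution of $\phi(z)=2z\bar\Phi(z)$.*

See Appendix A.6. Together with Remark 3.1, part 1 places the breakdown value of $z_\alpha^2$ between $r-1$ and $r$. The breakdown level lies between 0.10 and $\bar\Phi(1)\approx0.159$ for the MMM statistic. It lies between 0.20 and $\bar\Phi(z^*)\approx0.270$ for the one-sided geometric mean.

### 5.2. Bounded correlations

Researchers may know that their statistics are not close to duplicates, for example because the samples overlap only in part.

**Assumption 5.1 (Bounded Correlation).** For some known $c\in[0,1]$, $R_{jk}\le c$ for all $j\ne k$.

**Proposition 5.2.** *Suppose Assumptions 2.1 and 5.1 hold and $\mu\le0$. Let $r\ge2$, $\tau=\tau(r,b)$, and $L=\{c+(1-c)\max_jw_j^{2/r}\}^{1/2}$. For every $z\ge\tau$,*

$$
\mathbb P\{M_{r,b}(Z)\ge\tau+L(z-\tau)\}\le\bar\Phi(z).
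$$

The proof is in Appendix A.7. Negative correlations remain unrestricted, and $c=1$ recovers the bound in Proposition 3.1. Lemma 4.1 transfers the result to $P^{\rm one}$. We do not claim sharpness for $c<1$.

## 6. Estimation and Inference

We now replace exact normality with a moment condition. Let $X_1,\dots,X_n$ be independent and identically distributed in $\mathbb R^m$, with coordinate means $\mu_j$ and variances $\sigma_j^2>0$.

**Assumption 6.1 (Bounded Third Moments).** For a fixed $K<\infty$, $\mathbb E|X_{1j}-\mu_j|^3\le K\sigma_j^3$ for every $j$.

We compute the three statistics with $Z_j$ replaced by the self-normalized sum

$$
T_j=\frac{\sum_iX_{ij}}{(\sum_iX_{ij}^2)^{1/2}},\qquad 0/0\equiv0.
$$

**Proposition 6.1.** *Fix $\alpha\le0.10$ for the MMM test, or $\alpha\le0.20$ for either geometric mean test. Then*

$$
\lim_{n\to\infty}\ \sup\ \mathbb P\{\text{the test rejects}\}=\alpha,
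$$

*where the supremum is over all $m\ge1$, all weight vectors, and all distributions satisfying Assumption 6.1 and the relevant null hypothesis.*

Appendix A.8 contains the proof. The number of moments drops out because each approximation error is a weighted average of coordinate-level errors. When the moments depend on a parameter, inverting the test gives a confidence set with uniform asymptotic coverage for each point of the identified set.

## 7. Extension to a Continuum of Moments

A conditional moment inequality generates a continuum of unconditional ones, which can be pooled by integration (Andrews and Shi, 2013). Let $w$ be a probability measure on an index set. Suppose $X_{ij}=h(W_i,j)$, where $h$ is jointly measurable and the $W_i$ are independent and identically distributed.

**Proposition 7.1.** *Fix $\alpha\le0.10$. Uniformly over models in which $\mu_j\le0$ and Assumption 6.1 holds for every index $j$,*

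$$
\limsup_{n\to\infty}\ \mathbb P\Big\{\int(T_j)_+^2\,w(dj)>z_\alpha^2\Big\}\le\alpha .
$$

See Appendix A.9. No entropy or continuity condition on the class of moment functions is needed. Assumption 6.1 does, however, rule out indicator instruments for events of arbitrarily small probability.

## 8. Numerical illustrations

### 8.1. Combining published estimates

Table 1 compares 5% critical values for Fisher's statistic. The middle column cannot be lowered without information about $R$.

**Table 1. Critical values for Fisher's statistic at the 5% level**

| Number of tests | Independence | Any Gaussian correlation | Factor $e$ rule |
|---|---|---|---|
| 5 | 18.31 | 29.96 | 39.96 |
| 10 | 31.41 | 59.91 | 79.91 |
| 20 | 55.76 | 119.83 | 159.83 |

Suppose five hypothetical studies with overlapping samples report one-sided $p$-values of 0.02, 0.03, 0.04, 0.06, and 0.10. Bonferroni's rule gives 0.100, and the factor $e$ rule gives 0.116. The geometric mean is 0.043, so Proposition 4.1 supports rejection at the 5% level, whatever the Gaussian correlations.

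### 8.2. Testing moment inequalities

Consider twenty equally weighted inequalities and $\alpha=0.05$. The two-sided bound gives a cutoff of 3.84 for $S^{\rm MMM}$, whereas the sharp cutoff is 2.71. If no correlation exceeds 0.5, Proposition 5.2 lowers it to 2.36.

## 9. Conclusion

Under joint normality, Fisher's method and the MMM test need no more protection at conventional levels than they would if every statistic were the same. This yields sharp cutoffs that require no covariance estimate and remain asymptotically valid for any number of moments. The exact breakdown levels, and the worst case when one-sided and two-sided statistics are pooled, remain open.

## Appendix A. Proofs

Let $\gamma$ be the standard Gaussian measure on $\mathbb R^m$. We use three published results.

- **(E)** For convex Borel sets $A,B$ of positive measure and $t\in(0,1)$, $\Phi^{-1}(\gamma(tA+(1-t)B))\ge t\,\Phi^{-1}(\gamma(A))+(1-t)\,\Phi^{-1}(\gamma(B))$ (Ehrhard, 1983).
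- **(I)** If $A^\varepsilon$ is the closed $\varepsilon$-neighborhood of a Borel set $A$, then $\Phi^{-1}(\gamma(A^\varepsilon))\ge\Phi^{-1}(\gamma(A))+\varepsilon$ (Borell, 1975; Sudakov and Tsirelson, 1978).
- **(SB)** If $Q$ is a positive semidefinite quadratic form in centered Gaussian variables and $\mathbb EQ=1$, then $\mathbb P\{Q\ge x\}\le\mathbb P\{G^2\ge x\}$ for all $x\ge1.54$ (Székely and Bakirov, 2003).

### A.1. A tail bound for convex functions

**Lemma A.1.** *Let $u(s)=(s-b)_+^r$, $\tau=\tau(r,b)$, and $g\sim\gamma$. Let $f:\mathbb R^m\to\mathbb R$ be convex and $L$-Lipschitz, with $L>0$, $f(0)<\tau$, and $\mathbb Eu(f(g))\le\mathbb Eu(G)$. Then, for every $z\ge\tau$,*

$$
\mathbb P\{f(g)\ge\tau+L(z-\tau)\}\le\bar\Phi(z).
$$

*Proof.* Put $x=\tau+L(z-\tau)$, so that $x>f(0)$. The claim is trivial if $f$ is constant. Otherwise $f$ is unbounded above, and

$$
q(s)=\Phi^{-1}\big(\mathbb P\{f(g)\le s\}\big)
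$$

never equals $+\infty$. Continuity of $f$ makes $q$ finite for $s>f(0)$.

The sublevel sets of $f$ are convex and satisfy

$$
t\{f\le s\}+(1-t)\{f\le s'\}\subseteq\{f\le ts+(1-t)s'\}.
$$

By (E), $q$ is concave. In particular, it is continuous at $x$, so $\mathbb P\{f(g)\ge x\}=\bar\Phi(q(x))$. It remains to show that $q(x)\ge z$.

Since $\{f\le x\}^\varepsilon\subseteq\{f\le x+L\varepsilon\}$, (I) gives $q(x+L\varepsilon)\ge q(x)+\varepsilon$. The right derivative of $q$ at $x$ therefore equals $1/a$ for some $a\in(0,L]$. By concavity,

$$
q(s)\le q(x)+(s-x)/a\qquad\text{for all }s\in\mathbb R.
$$

This says that $f(g)$ stochastically dominates $Y=x+a(G-q(x))$.

Suppose $q(x)<z$. Then

$$
Y>x+a(G-z)=\tau+a(G-\tau)+(L-a)(z-\tau)\ge\tau+a(G-\tau).
$$

The function $u$ is nondecreasing and is strictly increasing on $[b,\infty)$, and $\mathbb P\{Y>b\}>0$. Hence

$$
\mathbb Eu(f(g))\ge\mathbb Eu(Y)>\mathbb Eu(\tau+a(G-\tau)).\tag{A.1}
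$$

Convexity of $u$ gives

$$
u(\tau+a(G-\tau))\ge u(G)+r(a-1)(G-\tau)(G-b)_+^{r-1}.
$$

The last term has mean zero by the definition of $\tau$. With (A.1), this yields $\mathbb Eu(f(g))>\mathbb Eu(G)$, a contradiction. ∎

### A.2. A proof of Proposition 3.1

*Validity of the bound.* The statistic is nondecreasing in each coordinate, so we may take $\mu=0$. Write $Z_j=\langle v_j,g\rangle$, where the $v_j$ are unit vectors with Gram matrix $R$. Set $f(g)=M_{r,b}(Z)$.

Each $(Z_j-b)_+$ is nonnegative, convex, and 1-Lipschitz in $g$. The norm $\|\cdot\|_r$ is monotone on nonnegative vectors, and the weights sum to one. Thus $f$ is convex and 1-Lipschitz. Moreover, $f(0)=\max\{b,0\}<\tau(r,b)$ and

$$
\mathbb Eu(f(g))=\sum_jw_j\mathbb E(Z_j-b)_+^r=\mathbb Eu(G).
$$

Lemma A.1 with $L=1$ gives the bound.

*Sharpness of the bound.* Example 2.1 attains it because $z>b$.

Finally, $S^{\rm MMM}=M_{2,0}^2$ and $\tau(2,0)=\sqrt{\pi/2}<1.26<z_{0.10}$. ∎

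### A.3. A proof of Proposition 3.2

Write $Z=\mu+\xi$. Since $\mu_+\le Z_++(-\xi)_+$ in every coordinate,

$$
\Delta\le\|Z_+\|_r+\|(-\xi)_+\|_r.
$$

Failure to reject therefore implies $\|(-\xi)_+\|_r>\Delta-z_\alpha$. Because $-\xi\sim N(0,R)$ and $\Delta-z_\alpha\ge\tau(r,0)$, Proposition 3.1 bounds the probability of this event by $\bar\Phi(\Delta-z_\alpha)$.

Conversely, take perfect correlation and compare $\mu=0$ with $\mu=(\Delta,\dots,\Delta)$. The data reduce to one observation from $N(0,1)$ or $N(\Delta,1)$. By the Neyman–Pearson lemma, no level-$\alpha$ test has power above $\Phi(\Delta-z_\alpha)$. ∎

### A.4. A proof of Lemma 4.1

Let $\psi=-\log\bar\Phi$, $\lambda=\psi'=\phi/\bar\Phi$, and $d(s)=\lambda(s)-s=\mathbb E[G-s\mid G>s]>0$. Direct calculation gives $\lambda'=\lambda d$ and $\operatorname{Var}(G\mid G>s)=1-\lambda d$. Positivity of this variance gives Birnbaum's (1942) inequality:

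$$
0<\lambda'=d(d+s)<1\qquad\text{for all }s\in\mathbb R.\tag{A.2}
$$

*One-sided case.* Define the increasing function $H(y)=\psi(y^{1/3}-2)$ for $y\ge0$. At $s=y^{1/3}-2>-2$, its derivative is $\lambda(s)/\{3(s+2)^2\}$. This derivative is nonincreasing in $s$ if $(s+2)d\le2$. By (A.2),

$$
(s+2)d<1-d^2+2d=2-(1-d)^2\le2,
$$

so $H$ is concave. Monotonicity of $\psi$ and Jensen's inequality give

$$
-\log P^{\rm one}=\sum_jw_j\psi(Z_j)\le\sum_jw_jH\big((Z_j+2)_+^3\big)\le H\Big(\sum_jw_j(Z_j+2)_+^3\Big)=\psi(M_{3,-2}).
$$

*Two-sided case.* The function $y\mapsto-\log\{2\bar\Phi(\sqrt y)\}$ has derivative $\lambda(s)/(2s)$ at $s=\sqrt y>0$. This derivative is decreasing because $sd<1$ by (A.2). The function is thus concave, and Jensen's inequality applied to the values $Z_j^2$ gives the claim. ∎

### A.5. A proof of Proposition 4.1

*Validity of the bounds.* Gaussian integration by parts gives

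$$
\tau(3,-2)=\frac{2\,\mathbb E(G+2)_+}{\mathbb E(G+2)_+^2}
=\frac{2\{2\Phi(2)+\phi(2)\}}{5\Phi(2)+2\phi(2)}<\frac{4.02}{4.99}<0.81<z_{0.20}.
$$

By Lemma 4.1, $P^{\rm one}\le\alpha$ implies $M_{3,-2}\ge z_\alpha$. Proposition 3.1 bounds the probability of this event by $\alpha$.

Similarly, $P^{\rm two}\le\alpha$ implies $\sum_jw_jZ_j^2\ge z_{\alpha/2}^2$. Under $\mu=0$, this quadratic form has mean one. Since $z_{\alpha/2}^2>1.64$, (SB) bounds the probability by $\alpha$.

*Sharpness of the bounds.* Both geometric means are uniform in Example 2.1. ∎

### A.6. A proof of Proposition 5.1

Put $z=z_\alpha$. Let $\psi(s)=s_+^r$ in case 1 and $\psi=-\log\bar\Phi$ in case 2. The test rejects when $m^{-1}\sum_j\psi(Z_j)\ge\psi(z)$. In both cases,

$$
\psi''(z)>z\psi'(z).\tag{A.3}
$$

In case 1, this is the condition $z^2<r-1$. In case 2, it is $\lambda(z)>2z$. The function $\lambda(z)-2z$ has derivative below $-1$ by (A.2), so it has a unique zero $z^*$ and is positive to the left of it.

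Let $Z_j=\rho G+\sqrt{1-\rho^2}\,Y_j$, where $G,Y_1,Y_2,\dots$ are independent standard normal variables. Define $A_\rho(s)=\mathbb E\psi(\rho s+\sqrt{1-\rho^2}\,Y_1)$. The function $\psi$ has polynomial growth and is twice continuously differentiable near $z$. A Taylor expansion as $\rho\uparrow1$ gives

$$
A_\rho(z)=\psi(z)+(1-\rho)\{\psi''(z)-z\psi'(z)\}+o(1-\rho).
$$

By (A.3), we can fix $\rho\in(0,1)$ with $A_\rho(z)>\psi(z)$. Since $A_\rho$ is continuous and nondecreasing, there is an $\varepsilon>0$ such that $A_\rho(s)>\psi(z)$ for all $s>z-\varepsilon$.

Conditionally on $G$, the law of large numbers gives $m^{-1}\sum_j\psi(Z_j)\to A_\rho(G)$ almost surely. By Fatou's lemma, the lower limit of the rejection probability is at least $\bar\Phi(z-\varepsilon)>\alpha$. ∎

### A.7. A proof of Proposition 5.2

By Appendix A.2 and Lemma A.1, it suffices to show that $f$ is $L$-Lipschitz. Hölder's inequality and its equality case give

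$$
f(g)=b+\max_a\sum_ja_j(\langle v_j,g\rangle-b),
$$

where $a_j=w_jy_j^{r-1}$ and $y$ ranges over nonnegative vectors with $\sum_jw_jy_j^r\le1$. Every such $a$ satisfies $\sum_ja_j\le1$. Since $2(r-1)/r\ge1$, it also satisfies

$$
\sum_ja_j^2=\sum_jw_j^{2/r}(w_jy_j^r)^{2(r-1)/r}\le\max_jw_j^{2/r}.
$$

As $a\ge0$, Assumption 5.1 implies

$$
\Big|\sum_ja_jv_j\Big|^2=a'Ra\le c\Big(\sum_ja_j\Big)^2+(1-c)\sum_ja_j^2\le L^2.
$$

Thus $f$ is a maximum of $L$-Lipschitz functions. ∎

### A.8. A proof of Proposition 6.1

Taking $m=1$ and standard normal data shows that the lower limit is at least $\alpha$. We prove the upper bound in four steps. All limits are uniform over the class in the proposition.

*Step 1: Reduction.* Use $\psi(s)=s_+^2/2$ for the MMM test, $\psi=-\log\bar\Phi$ for $P^{\rm one}$, and $\psi(s)=s^2/2$ for $P^{\rm two}$. Let $z=z_\alpha$ in the first two cases and $z=z_{\alpha/2}$ in the third. Write $\Psi(x)=\sum_jw_j\psi(x_j)$. Rejection implies $\Psi(T)\ge\psi(z)$, by Lemma 4.1 in the third case.

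Each $\psi$ is nonnegative and convex, with a 1-Lipschitz derivative. Therefore $0\le\psi(s-\psi'(s))\le\psi(s)-\psi'(s)^2/2$, which gives

$$
\psi'^2\le2\psi.\tag{A.4}
$$

It follows that $\sqrt\psi$ is 1-Lipschitz, and hence $|\sqrt{\Psi(x)}-\sqrt{\Psi(y)}|\le\|x-y\|_2$.

We can write $T_j=\sqrt n\,\bar X_j/(\bar X_j^2+s_j^2)^{1/2}$, where $s_j^2=n^{-1}\sum_i(X_{ij}-\bar X_j)^2$. This expression is scale invariant and is nondecreasing in $\bar X_j$ for fixed $s_j$. We may therefore assume that $\mu_j=0$ and $\sigma_j=1$.

*Step 2: Self-normalization.* Let $S_j=n^{-1/2}\sum_iX_{ij}$ and $V_j^2=n^{-1}\sum_iX_{ij}^2$, so that $S_j=T_jV_j$. The Marcinkiewicz–Zygmund inequality bounds $\mathbb E|S_j|^3$ by a constant times $K$. Uniform integrability of $X_{1j}^2$ gives $V_j\to1$ in probability.

On $\{V_j\ge1/2\}$, we have $|1-1/V_j|\le1$. By Hölder's inequality,

$$
\mathbb E[(T_j-S_j)^2;\,V_j\ge1/2]\le(\mathbb E|S_j|^3)^{2/3}\big(\mathbb E[|1-1/V_j|^6;\,V_j\ge1/2]\big)^{1/3}\to0.
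$$

On $\{V_j<1/2\}$, we have $(T_j-S_j)^2\le T_j^2\le n$. Assumption 6.1 implies $\mathbb E\min\{X_{1j}^2,4K^2\}\ge1/2$. Hoeffding's inequality then gives $\mathbb P\{V_j<1/2\}\le\exp\{-n/(128K^4)\}$.

Averaging over $j$ shows that $\mathbb E\|T-S\|_2^2\to0$. Thus $\sqrt{\Psi(T)}-\sqrt{\Psi(S)}\to0$ in probability.

*Step 3: Gaussian replacement.* Fix $z'\in(0,z)$ and numbers with $\psi(z')<t_1<t_2<\psi(z)$. Choose $\delta>0$ with $\delta^2/2\le t_1-\psi(z')$, and set $\psi_\delta(s)=\mathbb E\psi(s+\delta G)$. Then

$$
\psi\le\psi_\delta\le\psi+\delta^2/2,\qquad0\le\psi_\delta''\le1,\qquad|\psi_\delta'''|\le1/\delta,
$$

and (A.4) also holds for $\psi_\delta$.

Let $\chi$ be a smooth nondecreasing function equal to 0 below $t_1$ and to 1 above $t_2$. Define $F(x)=\chi(\sum_jw_j\psi_\delta(x_j))$. The third derivative of $F$ in a direction $y$ is

$$
\chi'''D_1^3+3\chi''D_1D_2+\chi'D_3,\qquad D_k=\sum_jw_j\psi_\delta^{(k)}(x_j)\,y_j^k.
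$$

It vanishes unless $\sum_jw_j\psi_\delta(x_j)\le t_2$. On that set, (A.4) and the Cauchy–Schwarz inequality give $|D_1|\le\sqrt{2t_2}\,\|y\|_2$. Also, $|D_2|\le\|y\|_2^2$ and $|D_3|\le\|y\|_3^3/\delta$. Since $\|y\|_2\le\|y\|_3$, the third derivative is bounded by $C\|y\|_3^3$, where $C$ does not depend on $m$ or $w$.

Following Lindeberg's method, replace the $X_i$ one at a time by independent centered Gaussian vectors with the same covariance matrix $R$. The Taylor terms of orders one and two have equal expectations before and after each replacement. The third-order remainders give, for $Z\sim N(0,R)$,

$$
|\mathbb EF(S)-\mathbb EF(Z)|\le C(K+2)/\sqrt n.
$$

*Step 4: Conclusion.* Steps 2 and 3 imply

$$
\mathbb P\{\Psi(T)\ge\psi(z)\}\le\mathbb P\{\Psi(S)\ge t_2\}+o(1)\le\mathbb EF(Z)+o(1)\le\mathbb P\{\Psi(Z)\ge\psi(z')\}+o(1).
$$

The threshold inequalities in Appendices A.2 and A.5 are strict. For $z'$ close to $z$, those arguments therefore bound the last probability by $\bar\Phi(z')$ in the one-sided cases and by $2\bar\Phi(z')$ in the two-sided case. Letting $z'\uparrow z$ completes the proof. ∎

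### A.9. A proof of Proposition 7.1

Fix $n$, and draw indices $J_1,J_2,\dots$ from $w$, independently of each other and of the data. Since $|T_j|\le\sqrt n$, the law of large numbers gives

$$
m^{-1}\sum_{k\le m}(T_{J_k})_+^2\to\int(T_j)_+^2\,w(dj)\qquad\text{almost surely.}
$$

By Fatou's lemma, the rejection probability is at most

$$
\liminf_{m\to\infty}\ \mathbb P\Big\{m^{-1}\sum_{k\le m}(T_{J_k})_+^2>z_\alpha^2\Big\}.
$$

Conditionally on the indices, the data follow a model with $m$ moments and equal weights that satisfies Assumption 6.1. Repeated indices are allowed because $R$ may be singular. Each of these probabilities is therefore bounded by the supremum in Proposition 6.1, which converges to $\alpha$. ∎
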